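\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{prob}{Problem}
\newtheorem*{df}{Definition}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\ed}{\omega_{[a,b]}}
\newcommand{\pj}{\mathrm{P}_-}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\mpoly}{\mathcal{M}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\meas}{\mathbf{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[A Direct Proof of Asymptotic Uniqueness]{A Direct Proof of Asymptotic Uniqueness of Best Rational Approximants to Complex Cauchy Transforms in $L^2$ of the Circle}
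\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider rational approximation in $L^2$ of the unit circle to
\[
\f(z)=\int\frac{\dot\mu(t)\,d\ed(t)}{z-t}+r(z),
\]
where $\ed$ is the arcsine distribution on $[a,b]\subset(-1,1)$, $r$ is rational, and $\dot\mu$ is complex-valued, Dini-continuous and zero-free, with an argument of bounded variation. Baratchart and Yattselev proved that there is exactly one critical point in every sufficiently large degree. We give a short and self-contained proof of their theorem, by showing that the distance between two critical points is at most a small multiple of itself. The proof uses no differential topology, Adamjan--Arov--Krein theory or potential theory, and it quotes no asymptotic result.
\end{abstract}

\maketitle

\section{Introduction}

Least squares approximation on the circle by rational functions of given degree is a non-convex problem. Its solutions interpolate the approximated function doubly at the reflections of their own poles \cite{Levin}. So do all \emph{critical points}, that is, stationary points of the error, and there may be many of these. One therefore looks for classes of functions that have a single critical point.

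A topological approach to this question comes from the index theorem of Baratchart and Olivi \cite{BO88}, which reduces uniqueness to showing that every critical point is a nondegenerate local minimum. Baratchart and Wielonsky \cite{BW93} applied it to Markov functions under a restriction on the support of the measure. Baratchart, Saff and Wielonsky \cite{BSW96} related local minimality to the error in rational interpolation. Baratchart, Stahl and Wielonsky \cite{BStW01} then obtained uniqueness in all large degrees for Markov functions in the Szeg\H{o} class. The restriction to large degrees cannot be dropped \cite{BStW99}.

Complex measures were reached by Baratchart and Yattselev \cite{BY10}, whose theorem is the subject of this paper. Their proof extends the error functional to the boundary of its domain, invokes the index theorem, and bounds the Hessian from below by means of the Adamjan--Arov--Krein theorem. That bound requires an auxiliary Pad\'e interpolant, whose nodes are obtained by discretizing a signed measure. The necessary information on the poles and on the interpolation error is imported from \cite{BKT05,BY09a,BY09b,Y10}.

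We shall instead compare two critical points directly. To a critical point we attach a rational function $R$, which records its interpolation nodes, and a function $Y$, which is close to $1$ when the degree is large. Criticality ties these together in two ways. First, $|Y|$ is a constant multiple of $|R|$ times a fixed function on a certain curve. By the maximum principle, the distance $\delta$ between two functions $R$ is then at most a fixed multiple of the distance between the corresponding functions $Y$. Second, $Y$ is determined by $R$ through a linear integral equation whose operator has small norm, so that the latter distance is $o(1)\delta$. Hence $\delta=0$.

Several ingredients are borrowed, although we prove all of them here. Proposition~\ref{prop:interp} is classical, see \cite{Levin,BSW96,BY10}. Proposition~\ref{prop:angle} is a form of the angle estimate of Baratchart, K\"ustner and Totik \cite{BKT05}, see also \cite{BY09b,Y10}. The use of an integral equation with a small Hankel operator is taken from Baratchart and Yattselev \cite{BY09a} and has a precursor in Nuttall's work \cite{Nut90}. The asymptotic formula in Theorem~\ref{thm:asymp} is contained in Yattselev's paper \cite{Y10}. Reducible critical points are excluded essentially as in \cite{BY10}. Finally, viewing critical points as fixed points of interpolation is customary in model reduction, where local attraction has been studied \cite{FBG12}. What appears to be new is the comparison argument of Sections~\ref{sec:criterion} and~\ref{sec:proof}, together with the device in Section~\ref{sec:equation} that absorbs the rational summand into the symbol of the Hankel operator.

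The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:points} collects two properties of critical points. Section~\ref{sec:criterion} introduces the distance $\delta$, and Section~\ref{sec:error} derives the integral equation. The proof is completed in Section~\ref{sec:proof}.

\section{Notation and Main Results}
\label{sec:main}

We write $\D$ for the open unit disk, $\T$ for its boundary, and $E:=\overline\C\setminus\D$. A function is holomorphic on a compact set if it is so in a neighborhood of that set. Zeros and poles are counted with multiplicity unless stated otherwise. The space $L^2=L^2(\T)$ carries the scalar product $\langle f,g\rangle=\frac1{2\pi}\int_\T f\bar g\,|dz|$ and the norm $\|\cdot\|_2$. It splits as $H^2\oplus\bar H_0^2$, according to nonnegative and negative Fourier indices, and $\pj$ is the orthogonal projection onto $\bar H_0^2$.

Let $\poly_n$ be the space of polynomials of degree at most $n$, with $\poly_{-1}=\{0\}$. Let $\mpoly_n$ be the set of monic polynomials of degree $n$ with all zeros in $\D$, and put
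\[
\rat_n:=\{p/q:\ p\in\poly_{n-1},\ q\in\mpoly_n\}.
\]
For $q(z)=\prod_{j=1}^n(z-\xi_j)$ we set $\widetilde q(z):=\prod_{j=1}^n(1-\bar\xi_jz)$.

\begin{prob}
For $f\in\bar H_0^2$ and $n\geq1$, minimize $\|f-p/q\|_2$ over $p/q\in\rat_n$.
\end{prob}

A pair $(p,q)\in\poly_{n-1}\times\mpoly_n$ is \emph{critical} if the derivative of $\|f-p/q\|_2^2$ with respect to the coefficients vanishes there. The function $p/q$ is then a \emph{critical point in degree} $n$. It is \emph{irreducible} if $p$ and $q$ are coprime. Every best or locally best approximant is a critical point.

Fix a segment $I=[a,b]\subset(-1,1)$, and let $d\ed(t)=dt/(\pi\sqrt{(t-a)(b-t)})$. For a measure $\mu$ on $I$, put
\[
f_\mu(z):=\int\frac{d\mu(t)}{z-t}.
\]
For comparison, we recall the result on positive measures \cite[Thm.~1.3]{BStW01}, in the form given in \cite{BY10}. It will not be used.

\begin{thmA}
If $\mu$ is positive and $\int\log(d\mu/dt)\,d\ed>-\infty$, then $f_\mu$ has exactly one critical point in every sufficiently large degree.
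\end{thmA}

\begin{df}[Class $\meas$]
We write $\mu\in\meas$ if $d\mu=\dot\mu\,d\ed$, where $\dot\mu:I\to\C\setminus\{0\}$ is Dini-continuous and has an argument of bounded variation.
\end{df}

Dini-continuity means that the modulus of continuity is integrable against $ds/s$ near $0$. A continuous argument has the least variation among all arguments, so we always use continuous ones. The following is \cite[Thm.~1]{BY10}.

\begin{thm}
\label{thm:main}
Let $\f=f_\mu+r$, where $\mu\in\meas$ and $r\in\rat_m$ has no pole on $I$. Then $\f$ has exactly one critical point in degree $n$ for every sufficiently large $n$.
\end{thm}

From now on $\f$ is fixed. Lowering $m$ if necessary, we write $r=U/T$ in lowest terms, with $T(z)=\prod_{j=1}^m(z-\lambda_j)$ and $\lambda_j\in\D\setminus I$. The case $m=0$, $r=0$ is included. The letter $C$ denotes constants that depend only on $\f$.

Besides textbook function theory, we use two classical facts.
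\begin{itemize}
\item[(F1)] If $\vartheta:I\to\R$ is continuous, its total variation is given by $\var\vartheta=\int_\R\#\{t:\vartheta(t)=y\}\,dy$ \cite{Banach}.
\item[(F2)] If $\sum_{k\in\Z} h_k\zeta^k$ is the Fourier series of a Dini-continuous function on $\T$, then $\sum_{k\geq0}h_k\zeta^k$ extends continuously from $\D$ to $\overline\D$ \cite[Thm.~III.1.3]{Garnett}.
\end{itemize}

\section{Critical Points}
\label{sec:points}

Throughout, $e:=\f-p/q$ is the error at the critical pair $(p,q)$ under consideration.

\subsection{Interpolation Properties}

Let $(p,q)\in\poly_{n-1}\times\mpoly_n$, and write $p/q=p_0/q_0$ in lowest terms, with $q_0\in\mpoly_k$. The derivative of $p/q$ in the direction $(u,v)\in\poly_{n-1}^2$ is $(q_0u-p_0v)/Q$, where $Q:=qq_0$. Since $p_0$ and $q_0$ are coprime, the numerators $q_0u-p_0v$ fill $\poly_{n+k-1}$. Hence $(p,q)$ is critical if and only if
\begin{equation}
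\label{eq:orth}
\langle h/Q,e\rangle=0\quad\text{for all}\quad h\in\poly_{n+k-1}.
\end{equation}
As $\poly_{2k-1}/q_0^2\subset\poly_{n+k-1}/Q$, the pair $(p_0,q_0)$ is then critical in degree $k$.

The function $e^\#(z):=\overline{e(1/\bar z)}/z$ is holomorphic on $\overline\D$, and
\[
\langle h/Q,e\rangle=\frac1{2\pi i}\int_\T\frac{he^\#}{Q}\,dz.
\]
By the residue theorem, \eqref{eq:orth} says that $e^\#/Q$ is holomorphic on $\overline\D$. Reflecting across $\T$, we find that $z^{n+k+1}e/\widetilde Q$ is holomorphic on $E$, and hence so is $zeQ/\widetilde Q$. Since $zQ/\widetilde Q$ has $n+k+1$ poles in $E$, we have the following.

\begin{prop}
\label{prop:interp}
Let $p/q=p_0/q_0$ be a critical point in degree $n$, where $p_0$ and $q_0\in\mpoly_k$ are coprime. Then $e$ has at least $n+k+1$ zeros in $E$ and, if $k\geq1$, $p_0/q_0$ is an irreducible critical point in degree $k$. If $k=n$, then $ze(q/\widetilde q)^2$ is holomorphic on $E$.
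\end{prop}

\subsection{Location of the Poles}

Let $p/q$ be an irreducible critical point in degree $n$, with poles $\xi_1,\dots,\xi_n$. We show that these are nearly real. For a polynomial $h$ of degree less than $n-m$, the function
\[
e\Big(\frac q{\widetilde q}\Big)^2\,\frac{hT}{q}=\frac{hTq}{\widetilde q^{\,2}}f_\mu+\frac{h(Uq-Tp)}{\widetilde q^{\,2}}
\]
is holomorphic on $E$ and is $O(z^{-2})$ at infinity, by Proposition~\ref{prop:interp}. Its integral over $\T$ therefore vanishes. The last term is holomorphic on $\overline\D$, so Cauchy's formula gives
\begin{equation}
\label{eq:nonherm}
\int h\,\frac{qT\dot\mu}{\widetilde q^{\,2}}\,d\ed=0,\qquad \deg h<n-m.
\end{equation}

Write $q=q_1q_2$ with monic factors, where $q_1$ collects the real zeros of $q$, say $l$ of them. Let $\vartheta$ be a continuous argument on $I$ of the zero-free function $\Theta:=q_2T\dot\mu/\widetilde q^{\,2}$. For each $\alpha\in\R$, the real continuous function $q_1\im(\exp(-i\alpha)\Theta)$ is orthogonal to all real polynomials of degree less than $n-m$, by \eqref{eq:nonherm}. It has at least $n-m$ distinct zeros on $I$, for otherwise we could test it against the polynomial that vanishes at its sign changes. Thus $\vartheta(t)\in\alpha+\pi\Z$ for at least $n-m-l$ points $t$. Integrating over $\alpha\in[0,\pi)$ and using (F1), we get
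\begin{equation}
\label{eq:varlow}
\var\vartheta\geq\pi(n-m-l).
\end{equation}

For an upper bound, let $V<\infty$ be the variation of the argument of $T\dot\mu$ on $I$. Real zeros of $q$ contribute positive factors to $\Theta$. A non-real zero $\xi$ contributes the factor $(t-\xi)/(1-\bar\xi t)^2$. Since $|1-\bar\xi t|\geq|t-\xi|$ on $I$,
\[
\left|\frac d{dt}\arg\frac{t-\xi}{(1-\bar\xi t)^2}\right|=|\im\xi|\,\left|\frac1{|t-\xi|^2}-\frac2{|1-\bar\xi t|^2}\right|\leq\frac{|\im\xi|}{|t-\xi|^2}.
\]
The right-hand side has integral $\pi$ over $\R$. Its integral over $|t|>1$ is at least $|\im\xi|$, because $|t-\xi|\leq|t|+1$. Consequently
\[
\var\vartheta\leq V+\pi(n-l)-\sum_{j=1}^n|\im\xi_j|.
\]
Comparing this with \eqref{eq:varlow}, we obtain the desired bound.

\begin{prop}
\label{prop:angle}
The poles of any irreducible critical point satisfy $\sum_j|\im\xi_j|\leq V+m\pi$.
\end{prop}

\section{A Criterion for Equality of Denominators}
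\label{sec:criterion}

We pass to the variable $\zeta$ given by
\[
z=J(\zeta):=\frac{a+b}2+\frac{b-a}4\Big(\zeta+\frac1\zeta\Big),
\]
and let $\phi:\overline\C\setminus I\to\D$ be the inverse of $J|_\D$. In this section and the next, \emph{functions of $z$ are regarded as functions of $\zeta$} by composition with $J$. We put $F^*(\zeta):=F(1/\zeta)$, so that rational functions of $z$ are invariant under $*$.

In the $\zeta$-plane, the circle $\T$ corresponds to $I$. The set $E$ corresponds to a closed Jordan domain $\Delta:=\phi(E)\subset\D$ with $0$ in its interior, and the circle $|z|=1$ corresponds to $\gamma:=\partial\Delta$. The domain $\Omega:=J^{-1}(\D)$ is a bounded ring around $\T$. Its boundary consists of $\gamma$ and $\gamma^{-1}:=\{1/\zeta:\zeta\in\gamma\}$.

To $q\in\mpoly_n$, with zeros $\xi_j$, we attach
\begin{equation}
\label{eq:R}
R(\zeta):=\prod_{j=1}^n\frac{\zeta-\epsilon_j}{1-\epsilon_j\zeta},\qquad \epsilon_j:=\phi(1/\bar\xi_j)\in\Delta\setminus\gamma.
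\end{equation}
The function $R$ determines $q$. It has no zeros or poles on $\overline\Omega$, it has winding number $n$ on $\T$, and it satisfies $RR^*=1$ and $R(1)=1$.

Let $\hat q\in\mpoly_n$ be a second polynomial, and let $\hat R$ be attached to it. The quotient $\hat R/R$ has winding number zero on $\T$. Hence $\hat R/R=\exp g$, where $g$ is holomorphic on $\overline\Omega$ and $g(1)=0$. The function $g+g^*$ takes values in $2\pi i\Z$ and vanishes at $1$, so $g^*=-g$. We measure the distance between $q$ and $\hat q$ by
\begin{equation}
\label{eq:delta}
\delta:=\max_{\overline\Omega}|\re g|=\max_\gamma|\re g|,
\end{equation}
the equality being due to the maximum principle and $g^*=-g$.

We claim that $\re g$ vanishes somewhere on $\gamma$. This is clear if $g\equiv0$. Otherwise, the compact set $g(\overline\Omega)$ contains $0$, so its intersection with the imaginary axis has a highest point. Since $g(\Omega)$ is open, that point is the image of a point of $\gamma\cup\gamma^{-1}$. The claim follows from $g^*=-g$. Therefore $\delta\leq\osc_\gamma\re g$, where $\osc$ means maximum minus minimum.

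Next, the interior gradient estimate for the harmonic function $\re g$ gives $|g'|\leq C\delta$ on $\T$. As $g(1)=0$, we also have $|g|\leq C\delta$ there. If $0<\delta\leq1$, the function $(\exp(2g)-1)/\delta$ thus lies in a fixed ball $\G$ of $C^1(\T)$ centered at the origin. This ball is relatively compact in $C(\T)$, by the Arzel\`a--Ascoli theorem. We summarize as follows.

\begin{prop}
\label{prop:dist}
There is a relatively compact set $\G\subset C(\T)$ such that, for all $n$ and all $q,\hat q\in\mpoly_n$, the number $\delta$ in \eqref{eq:delta} has these properties:
\begin{itemize}
\item[(i)] if $\delta=0$, then $q=\hat q$;
\item[(ii)] $\delta\leq\osc_\gamma\log|\hat R/R|$;
\item[(iii)] if $\delta\leq1$, then $\hat R^2=R^2(1+\delta u)$ on $\T$ for some $u\in\G$.
\end{itemize}
\end{prop}

\section{Error at a Critical Point}
\label{sec:error}

\subsection{The Szeg\H{o} Function}

Put $w:=\frac{b-a}4(1/\zeta-\zeta)$. This is the branch of $\sqrt{(z-a)(z-b)}$ that behaves like $z$ at infinity, and $w^*=-w$. Let $h$ be Dini-continuous on $I$. Then $h\circ J$ is Dini-continuous on $\T$, and its Fourier coefficients satisfy $h_{-k}=h_k$. For $z=J(\zeta)$, $|\zeta|<1$, and $t=J(\exp(i\theta))$ we have
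\[
\frac w{z-t}=\frac{1-\zeta^2}{1-2\zeta\cos\theta+\zeta^2}=1+2\sum_{k\geq1}\zeta^k\cos k\theta,
\]
while $\ed$ is the image of $d\theta/\pi$ on $[0,\pi]$. Hence
\[
F_h:=w\int\frac{h(t)\,d\ed(t)}{z-t}=h_0+2\sum_{k\geq1}h_k\zeta^k .
\]
By (F2), $F_h$ is continuous on $\overline\D$, and
\begin{equation}
\label{eq:jump}
F_h+F_h^*=2h\quad\text{on}\quad\T.
\end{equation}
In particular, $\f$ is not rational, for otherwise $F_{\dot\mu}=wf_\mu$ would change sign under $*$.

A continuous logarithm of $\dot\mu$ is Dini-continuous, so we may define
\[
D(\zeta):=\exp\Big(\frac12F_{\log\dot\mu}(\zeta)\Big)\prod_{j=1}^m\frac{1-\phi(\lambda_j)\zeta}{\zeta-\phi(\lambda_j)}.
\]
This function is meromorphic in $\D$, continuous up to $\T$, and zero-free on $\overline\D$. Its poles lie in $\D\setminus\Delta$ and are those of $r$, with the same orders. By \eqref{eq:jump}, $DD^*=\dot\mu$ on $\T$.

Let $M$ be the sum of the principal parts of $2D^2/(wr)$ at the poles of $D$, with $M:=0$ if $m=0$. Define functions of $\tau\in\T$ by
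\begin{equation}
\label{eq:symbols}
\sigma(\tau):=\frac{D(\tau)}{D^*(\tau)}-M(\tau),\qquad
\sigma_\zeta(\tau):=\frac{\sigma(\tau)+M(\zeta)}{\tau-\zeta}\quad(\zeta\in\Delta).
\end{equation}
Together they form a compact set $\K_0\subset C(\T)$, which depends only on $\f$.

\subsection{An Integral Equation}
\label{sec:equation}

Let $p/q$ be an irreducible critical point in degree $n$. With $B:=q/\widetilde q$ and $R$ as in \eqref{eq:R}, set
\begin{equation}
\label{eq:XY}
X:=\frac{wBe}{RD},\qquad Y:=2BRD.
\end{equation}
We show that $X$ and $Y$ satisfy linear equations in which the critical point enters only through $R$.

\emph{Analyticity.} In $\D$, the poles of $B$ are exactly the zeros of $R$. Thus $BR$ is holomorphic on $\overline\D$ and zero-free on $\Delta$, and $Y$ is holomorphic in $\D$ except at the poles of $D$. On $\Delta$, the function $X=wB^2e/(BRD)$ is holomorphic by Proposition~\ref{prop:interp}. On $\D\setminus\Delta$ we use
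\begin{equation}
\label{eq:wBe}
wBe=BF_{\dot\mu}+w\big(Br-p/\widetilde q\,\big).
\end{equation}
The only poles of this function there are among those of $r$, and they are cancelled by $1/D$. So $X$ is holomorphic in $\D$. Moreover, $X$ and $Y$ are continuous up to $\T$, by \eqref{eq:wBe} and \eqref{eq:XY}.

\emph{The relation on $\T$.} The last term of \eqref{eq:wBe} changes sign under $*$. Hence \eqref{eq:jump} gives $RDX+R^*D^*X^*=2BDD^*$ on $\T$. Multiplying by $R/D^*$, we get
\begin{equation}
\label{eq:bvp}
X^*+\frac D{D^*}R^2X=Y\quad\text{on}\quad\T.
\end{equation}

\emph{The poles of $Y$.} Near a pole of $D$, both $D/r$ and $Be-Br$ are holomorphic. So is, therefore,
\[
\frac{2D^2}{wr}R^2X-Y=2R\,\frac Dr\,(Be-Br).
\]
By the choice of $M$, it follows that $Y-MR^2X$ is holomorphic in all of $\D$. It is also continuous on $\overline\D$, and \eqref{eq:bvp} becomes
\[
X^*+\sigma R^2X=Y-MR^2X\quad\text{on}\quad\T.
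\]
Applying $\pj$ annihilates the right-hand side and gives \eqref{eq:X} below. Taking instead the Cauchy integral at $\zeta\in\Delta$ gives
\[
X(0)+\frac1{2\pi i}\int_\T\frac{(\sigma R^2X)(\tau)}{\tau-\zeta}\,d\tau=Y(\zeta)-M(\zeta)(R^2X)(\zeta).
\]
Once $(R^2X)(\zeta)$ is expressed by Cauchy's formula, this is \eqref{eq:Y}.

\begin{prop}
\label{prop:eq}
At an irreducible critical point, $X$ belongs to $H^2$ and
\begin{align}
\label{eq:X}
X^*&=X(0)-\pj(\sigma R^2X),\\
\label{eq:Y}
Y(\zeta)&=X(0)+\frac1{2\pi i}\int_\T\sigma_\zeta R^2X\,d\tau,\qquad\zeta\in\Delta.
\end{align}
\end{prop}

Note that $\frac1{2\pi i}\int_\T F\,d\tau$ is the Fourier coefficient of $F$ of index $-1$. Thus
\begin{equation}
\label{eq:coef}
\left|\frac1{2\pi i}\int_\T F\,d\tau\right|\leq\|\pj F\|_2,\qquad F\in L^2.
\end{equation}

\subsection{Asymptotics}

With $\G$ as in Proposition~\ref{prop:dist}, the set
\[
\K:=\K_0\cup\{\psi u:\ \psi\in\K_0,\ u\in\G\}
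\]
is relatively compact in $C(\T)$. Let $\eta_n\geq0$ be the least number such that
\begin{equation}
\label{eq:eta}
\|\pj(\psi R^2h)\|_2\leq\eta_n\|h\|_2,\qquad\psi\in\K,\quad h\in H^2,
\end{equation}
for all irreducible critical points in degree $n$. We claim that $\eta_n\to0$.

The map $\xi\mapsto\phi(1/\xi)$ is holomorphic on $\overline\D$ and real on $[-1,1]$. Hence $|\im\epsilon_j|\leq C|\im\xi_j|$, and Proposition~\ref{prop:angle} yields $\sum_j|\im\epsilon_j|\leq C$. With $\rho:=\max_\Delta|\zeta|<1$, it follows that for $|\zeta|\leq1$
\[
|R(\zeta)|=\prod_{j=1}^n\left|\frac{\zeta-\epsilon_j}{1-\bar\epsilon_j\zeta}\right|\,\left|1+\frac{(\epsilon_j-\bar\epsilon_j)\zeta}{1-\epsilon_j\zeta}\right|\leq C\left(\frac{|\zeta|+\rho}{1+\rho|\zeta|}\right)^n.
\]
So $|R|\leq C$ on $\T$, and each fixed Taylor coefficient of $R^2$ at $0$ tends to zero as $n\to\infty$, uniformly over the irreducible critical points.

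Given $\varepsilon>0$, choose finitely many trigonometric polynomials, say of degree at most $l$, such that every $\psi\in\K$ is uniformly within $\varepsilon$ of one of them, $\psi_0$. In $\pj(\psi_0R^2h)$ we may replace $R^2$ by its Taylor polynomial of degree $l$, which tends to zero. Therefore $\eta_n\leq C\varepsilon+o(1)$, and the claim is proved.

Suppose now that $\eta_n\leq1/2$. By \eqref{eq:X} and \eqref{eq:eta}, $\|X-X(0)\|_2\leq\eta_n\|X\|_2$. Since $X\not\equiv0$, this forces $X(0)\neq0$. \emph{From now on we divide both $X$ and $Y$ by $X(0)$}, keeping their names. Equations \eqref{eq:X} and \eqref{eq:Y} then hold with $X(0)=1$. We get $\|X\|_2\leq1+\frac12\|X\|_2$ and, using \eqref{eq:coef} for the last inequality,
\begin{equation}
\label{eq:small}
\|X\|_2\leq2,\qquad\|X-1\|_2\leq2\eta_n,\qquad\max_\Delta|Y-1|\leq2\eta_n.
\end{equation}
In particular, $X$ and $Y$ tend to $1$ uniformly on $\Delta$. By \eqref{eq:XY}, $we=2R^2D^2X/Y$. On $\Delta$, the function $D$ has no zeros or poles, $R$ has $n$ zeros, and $1/w$ has a single simple zero. This proves the following theorem.

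\begin{thm}
\label{thm:asymp}
As $n\to\infty$, we have $\eta_n\to0$ and $we=[2+o(1)]R^2D^2$, uniformly on $\Delta$ and over all irreducible critical points in degree $n$. In particular, for large $n$, the error at each of them has exactly $2n+1$ zeros in $E$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $p_j/q_j$ be a minimizing sequence in $\rat_n$. The $q_j$ are bounded on $\T$ by $2^n$ and the $p_j/q_j$ are bounded in $L^2$, so along a subsequence $q_j\to q$ and $p_j\to p$. By Fatou's lemma, $\|\f-p/q\|_2$ does not exceed the infimum. In particular, $p/q$ has no pole on $\T$. It therefore belongs to $\rat_n$, and it is a best approximant, hence a critical point.

\smallskip
\emph{Irreducibility.} Choose $n_0\geq1$ such that the zero count in Theorem~\ref{thm:asymp} holds in all degrees at least $n_0$. The functions $z^{-n_0}(u\f-v)$, with $u,v\in\poly_{n_0}$, form a finite-dimensional space and are holomorphic in a fixed connected neighborhood of $E$. By compactness of the unit sphere of that space and Hurwitz's theorem, there is an $N$ such that each nonzero member has at most $N$ zeros in $E$.

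Let $n\geq N$, and let $p_0/q_0$ be a critical point in degree $n$, written in lowest terms with $q_0\in\mpoly_k$. By Proposition~\ref{prop:interp}, its error $e$ has at least $n+k+1$ zeros in $E$. If $k<n_0$, then $z^{-n_0}q_0e$ belongs to the above space and has more than $N$ zeros in $E$. This is impossible, since $\f$ is not rational. So $k\geq n_0$. As $p_0/q_0$ is an irreducible critical point in degree $k$, Theorem~\ref{thm:asymp} gives $n+k+1\leq2k+1$. Hence $k=n$, and every critical point in degree $n$ is irreducible.

\smallskip
\emph{Uniqueness.} Take $n\geq N$ so large that $\eta_n<1/16$. Let $p/q$ and $\hat p/\hat q$ be critical points in degree $n$. Hats indicate objects attached to the second one, and $\delta$ is given by \eqref{eq:delta}.

On $\gamma$ we have $|B|=|\hat B|=1$. By \eqref{eq:XY}, the functions $\log|\hat R/R|$ and $\log|\hat Y/Y|$ thus differ by a constant on $\gamma$. Since $|Y|$ and $|\hat Y|$ are at least $1/2$ there, by \eqref{eq:small}, Proposition~\ref{prop:dist}(ii) yields
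\begin{equation}
\label{eq:first}
\delta\leq2\max_\gamma\big|\log|\hat Y|-\log|Y|\big|\leq4\max_\gamma|\hat Y-Y|.
\end{equation}
Using \eqref{eq:small} again, we see that $\delta\leq16\eta_n<1$. By Proposition~\ref{prop:dist}(iii), there is then a $u\in\G$ such that
\[
\hat R^2\hat X-R^2X=R^2(\hat X-X)+\delta uR^2\hat X\quad\text{on}\quad\T.
\]
For $\psi\in\K_0$, both $\psi$ and $\psi u$ belong to $\K$. So \eqref{eq:eta} and $\|\hat X\|_2\leq2$ give
\begin{equation}
\label{eq:diff}
\big\|\pj\big(\psi(\hat R^2\hat X-R^2X)\big)\big\|_2\leq\eta_n\big(\|\hat X-X\|_2+2\delta\big).
\end{equation}
Subtracting the two equations \eqref{eq:X} and taking $\psi=\sigma$ in \eqref{eq:diff}, we obtain
\[
\|\hat X-X\|_2\leq\eta_n\big(\|\hat X-X\|_2+2\delta\big),\quad\text{whence}\quad\|\hat X-X\|_2\leq2\delta.
\]
Subtracting the two equations \eqref{eq:Y}, and using \eqref{eq:coef} and \eqref{eq:diff} with $\psi=\sigma_\zeta$, we now get $|\hat Y-Y|\leq4\eta_n\delta$ on $\gamma$. Inserted in \eqref{eq:first}, this gives
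\[
\delta\leq16\eta_n\,\delta.
\]
Therefore $\delta=0$, and $q=\hat q$ by Proposition~\ref{prop:dist}(i). Finally, by \eqref{eq:orth}, both $p/q$ and $\hat p/q$ are the orthogonal projection of $\f$ onto $\poly_{n-1}/q$. Hence $p=\hat p$.
\end{proof}

\end{document}
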